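\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sbr}{\operatorname{sb}}
\newcommand{\R}{\mathbb{R}}

\title{An Asymptotically Tight Bound on the Superbridge Index\\
in Terms of the Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every knot with crossing number $c$ has superbridge index at most
$c/3+O(\sqrt{c\log c})$. The coefficient $1/3$ is optimal, so the largest
superbridge index of a knot with crossing number $c$ is $(1/3+o(1))\,c$. The best
published upper bound was $\frac34(c+1)$, and Shonkwiler conjectured the bound
$\lceil c/2\rceil$ for $c\ge 7$. Our estimate is explicit and proves this
conjecture for every $c\ge 30\,000$, hence for all but finitely many knots.
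\end{abstract}

\section{Introduction}

How often must a knotted curve rise and fall when an adversary chooses the
vertical direction? The \emph{superbridge number} of a closed curve in $\R^3$ is
the largest number of local maxima that a nonzero linear function has on it. The
\emph{superbridge index} $\sbr(K)$ of a knot $K$, introduced by
Kuiper~\cite{Kuiper}, is the least superbridge number of a tame curve of type $K$.
If the linear function may be chosen together with the curve, one obtains the
bridge index $b(K)$ instead. Kuiper proved that $\sbr(K)>b(K)$ for every
nontrivial knot.

Upper bounds in terms of the crossing number $c=c(K)$ have come from polygons with
few segments. The superbridge index is at most half the stick number~\cite{Jin},
and the stick number of a nontrivial knot is at most $\frac32(c+1)$~\cite{HuhOh}.
This gives $\sbr(K)\le\frac34(c+1)$, the best general bound in the literature.
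Shonkwiler~\cite[Conjecture~3]{Shonkwiler} conjectured that
\begin{equation}\label{eq:conj}
\sbr(K)\le\lceil c/2\rceil\qquad\text{whenever } c\ge7,
\end{equation}
and confirmed this for torus knots and for prime knots with at most $10$ crossings.
The polygons found by Cantarella, Rechnitzer, Schumacher and
Shonkwiler~\cite{CRSS} extend the verification to prime knots with at most $13$
crossings.

We show that the correct coefficient is $1/3$. Throughout the paper,
\[
h(n)=2\log_2(n+1)+2 .
\]

\begin{theorem}\label{th:main}
Every nontrivial knot $K$ with crossing number $c$ satisfies
\[
\sbr(K)\le \frac c3+2\sqrt{6c\,h(c)}+5h(c)+2 .
\]
In particular, \eqref{eq:conj} holds whenever $c\ge30\,000$. Conversely, for every
$c\ge3$ some knot with crossing number $c$ has superbridge index at least
$\lfloor c/3\rfloor+2$.
\end{theorem}

The lower bound is a direct consequence of classical results; the contribution is
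the upper bound. Theorem~\ref{th:main} determines the extremal growth rate of the
superbridge index. It does not decide~\eqref{eq:conj} for the finitely many
remaining knots.

The proof does not go through the stick number. Indeed, the experiments
in~\cite{CRSS} suggest that some pretzel knots need about $c$ sticks, in which
case that route cannot give a coefficient below $1/2$. We control two coordinates
of the curve separately. If the first has few maxima and the second takes each
value few times, then an exponential stretching along a cone makes \emph{every}
linear function have few maxima. The second coordinate is obtained from a planar
drawing of a minimal diagram. The first is constructed bottom-up along a
decomposition of the diagram into tangles, by assigning three equally spaced
slopes to the edges of each indecomposable piece.

\paragraph{Related work.}
Kuiper~\cite{Kuiper} showed that the superbridge index is at most twice the braid
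index, and Adams et al.~\cite{Adams} showed that $\sbr(K)\le3b(K)-1$. The idea of
pressing a knot against a model on which all linear functions are simple goes back
to Kuiper. His model is a curve, while ours is a surface. Reading off a height
function from a diagram is the idea behind the Wirtinger number of Blair et
al.~\cite{BKVV}. Our intermediate Theorem~\ref{th:peaks} implies
$b(K)\le c/3+1$, an inequality conjectured by Fox~\cite{Fox} and proved by
Murasugi~\cite{Murasugi88} in the alternating algebraic case. We need the height
function on a diagram with few crossings, and give a full proof of that form.

Several standard graph techniques are used as well: heavy paths~\cite{ST}, Baker's
layering~\cite{Baker}, and the assignment of angles by a
flow~\cite{Tamassia,AertsFelsner}. Lemma~\ref{le:drawing} is close in spirit to
the logarithmic bound on homotopy height of Har-Peled et al.~\cite{HNSS}. The use
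of three symmetric sweep directions is familiar from Schnyder's
work~\cite{Schnyder}, and the decomposition into tangles is
Conway's~\cite{Conway}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:polygons} bounds the
superbridge index for narrow polygons, and Section~\ref{sec:lifted} extends the
bound to diagrams with a given height function. Height functions with few maxima
are constructed for tangles in Section~\ref{sec:tangles} and for all knots in
Section~\ref{sec:general}, where Theorem~\ref{th:main} is proved.
Section~\ref{sec:conclusions} collects open problems.

\section{Preliminaries}\label{sec:prelim}

Knots are tame and oriented. The coordinates of $\R^3$ are $x,y,z$. Diagrams are
drawn in the $(y,z)$-plane and viewed from $x=+\infty$, and a \emph{vertical line}
of this plane is a line on which $y$ is constant. All segments are closed.

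The \emph{width} of a finite family of segments, in the plane or in space, is the
largest number of its members on which $y$ takes a common value. Closed intervals
have a common point if and only if they intersect pairwise. Hence \emph{a
sufficiently small perturbation of the segments does not increase the width}. The
width of a polygon or of a polygonal drawing is that of its family of segments.

We regard a knot diagram $D$ with $n\ge1$ crossings as a connected $4$-regular
multigraph on the sphere, with $2n$ edges. It is \emph{minimal} if $n$ is the
crossing number of the knot. For a set $X$ of crossings, $\delta(X)$ denotes the
number of edges leaving $X$; this number is even. The faces of $D$ can be properly
colored with two colors.

The knot runs through every crossing twice. These two \emph{passes} are the
overpass and the underpass, and every edge joins two consecutive passes. A
\emph{lift} of $D$ is an injective real function $f$ on the passes such that, at
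each crossing, the overpass has the larger value. Along the knot, each edge is
then \emph{ascending} or \emph{descending}. A \emph{peak} is a pass at which an
ascending edge is followed by a descending one, and a \emph{valley} is a pass at
which the opposite happens. Peaks and valleys are equal in number. If we place
each pass at height $x=f$ above a drawing of $D$ and let $x$ vary strictly
monotonically along each edge, we obtain a curve with diagram $D$. The local
maxima of $x$ on this curve are exactly the peaks.

\section{Narrow Polygons}\label{sec:polygons}

Let $\gamma$ be an embedded closed polygon of width at most $w$. Suppose that $x$
is nonconstant on each segment and has $p$ local maxima on $\gamma$. After a small
perturbation, we may also assume that the vertices have distinct $y$-coordinates.
For $\varepsilon>0$ define
\[
\Psi_\varepsilon(x,y,z)=e^{x/\varepsilon}\,\bigl(1,\;y,\;y^2+\varepsilon z\bigr).
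\]
This is a diffeomorphism from $\R^3$ onto an open half-space, with Jacobian
$e^{3x/\varepsilon}>0$. Thus $\Psi_\varepsilon(\gamma)$ has the same knot type
as~$\gamma$.

\begin{lemma}\label{le:cone}
If $\varepsilon$ is small enough, then every nonzero linear function is piecewise
strictly monotone on $\Psi_\varepsilon(\gamma)$ and has at most $2p+2w+2$ local
extrema on it.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon_n\to0$ and linear functions with unit coefficient
vectors $(A_n,B_n,C_n)$ for which the assertion fails. Passing to a subsequence,
assume that these vectors converge to $(A,B,C)$. The polynomial $q(y)=A+By+Cy^2$
is nonzero, so its real roots have total multiplicity at most two. Let $F_n$ be
the composition of the $n$-th linear function with $\Psi_{\varepsilon_n}$.

On a segment $s$ of $\gamma$, the derivatives $y'=dy/dx$ and $z'=dz/dx$ are
constant, and
\[
\varepsilon_n e^{-x/\varepsilon_n}\,\frac{dF_n}{dx}
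=A_n+B_ny+C_ny^2+\varepsilon_n\bigl(C_nz+B_ny'+2C_nyy'+\varepsilon_nC_nz'\bigr).
\]
Since $z$ is an affine function of $y$ on $s$, the right-hand side is a polynomial
$q_{s,n}(y)$ of degree at most two. Its coefficients converge to those of $q$. Let
$J_s$ be the compact range of $y$ on $s$. For large $n$, the polynomial $q_{s,n}$
is nonzero and, by continuity of roots, its number of zeros in $J_s$ is at most
the total multiplicity of the roots of $q$ in $J_s$. Each root of $q$ lies in at
most $w$ of the intervals $J_s$. Hence $F_n$ is piecewise strictly monotone and
has at most $2w$ local extrema in the interiors of segments.

Now consider a vertex that is not a local extremum of $x$ and at which $q(y)\ne0$.
Near this vertex $\gamma$ is parametrized by $x$, and for large $n$ both one-sided
derivatives of $F_n$ have the sign of $q(y)$. So the vertex is not a local
extremum of $F_n$. There are at most $2p+2$ other vertices. Thus the assertion
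holds for large $n$, a contradiction.
\end{proof}

Half of the local extrema are maxima, so we have proved the following.

\begin{theorem}\label{th:polygon}
Let $K$ be represented by a polygon of width at most $w$ on which $x$ has $p$
local maxima and is nonconstant on each segment. Then $\sbr(K)\le p+w+1$.
\end{theorem}

\section{Lifted Diagrams}\label{sec:lifted}

Let $D$ be a diagram of $K$ with $n\ge1$ crossings, and let $f$ be a lift of $D$
with $p$ peaks. We turn it into a polygon of small width while adding few peaks.
Drawing $D$ well is not enough, since a line through the center of many nested
cycles meets all of them. We therefore bound the width separately for each nesting
level, and then pull groups of levels apart in space.

Fix a root face of $D$. The \emph{depth} of a face is its distance from the root
in the dual graph. The dual is bipartite, so the two faces at an edge have depths
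$j-1$ and $j$ for some $j\ge1$. We call $j$ the \emph{level} of the edge. For a
crossing $v$, let $\lambda(v)$ be the least depth of a face at $v$. Every face at
an endpoint of an edge equals or is adjacent to one of the two faces at that edge.
Therefore
\begin{equation}\label{eq:level}
\lambda(v)\in\{j-2,\,j-1\}\quad\text{for each endpoint $v$ of an edge of level $j$.}
\end{equation}

\begin{lemma}\label{le:tree}
Consider a plane tree with $m\ge0$ vertices of degree four, whose other vertices
are leaves, and root it at a leaf. It has a planar polygonal drawing of width at
most $h(m)$ that respects the cyclic order at every vertex and has the root as its
unique leftmost point.
\end{lemma}

\begin{proof}
For $m=0$ use one segment. For $m\ge1$, walk from the root to another leaf, always
entering a branch with the largest number of vertices of degree four. Draw this
path horizontally from left to right.

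Two further branches start at each inner vertex $v$ of the path. Regard each as a
tree rooted at a copy of $v$. It has some number $m'\le(m-1)/2$ of vertices of
degree four, so $h(m')\le h(m)-2$. Choose two rays from $v$ pointing to the right,
above or below the path and in the order that the embedding prescribes. On each
ray choose a point in the vertical strip between $v$ and the next path vertex, the
two points having different $y$-coordinates. Join $v$ to these points, and attach
there tiny copies of the inductive drawings of the two branches.

A vertical line meets at most one tiny copy. It meets at most $h(m')+2$ segments
in total if it meets such a copy and misses its root, and at most four segments
otherwise. Both numbers are at most $h(m)$.
\end{proof}

For the rest of this section, put $h=h(n)$.

\begin{lemma}\label{le:drawing}
The diagram $D$ has a planar polygonal drawing whose segments are divided into
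classes $0,1,2,\dots$ with the following properties.
\begin{enumerate}[{P.}1]
\item\label{p:class} Every segment incident to a crossing has class $0$, and an
edge of level $j$ consists of segments of classes $0$ and $j$.
\item\label{p:width} Class $0$ has width at most $h$, and every other class has
width at most $2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a breadth-first spanning tree of the dual, rooted at the root face, and let
$E^*$ be the corresponding set of edges of $D$. By planar duality, the other edges
form a spanning tree of $D$. Add to this tree two pendant stubs for each edge of
$E^*$, one at each endpoint. The result is a plane tree $S$ with $n$ vertices of
degree four. Draw $S$ by Lemma~\ref{le:tree} and put its segments in class $0$.

Walk once around $S$, starting and ending at a point in the root face. The two
leaves belonging to an edge $e\in E^*$ delimit an interval $I_e$ of this walk. The
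edges of $E^*$ are disjoint chords of the disk complementary to a neighborhood of
$S$, and the adjacency tree of the regions between them is the breadth-first tree.
Hence any two intervals are disjoint or nested, and the level of $e$ is the number
of intervals that contain $I_e$, including $I_e$ itself.

At every vertex and bend of the drawing, bisect each angle by a ray. At a leaf,
this ray prolongs the incident segment. Let $C_j$ be the closed polygon that
follows the walk through the points at distance $\varepsilon/j$ on these rays. For
small $\varepsilon$, the polygons $C_1,C_2,\dots$ are disjoint and nested around
$S$, with $C_1$ outermost. Each is a small perturbation of two copies of every
segment of $S$, and so has width at most $2h$.

To draw an edge $e\in E^*$ of level $j$, prolong its two stubs until they reach
$C_j$, and connect them by the part of $C_j$ that corresponds to $I_e$. Put the
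segments of this part in class $j$. Edges with disjoint intervals do not meet. If
$I_{e'}\subsetneq I_e$, then $e'$ has the larger level and runs between $e$ and
$S$. So the drawing is planar. It has the cyclic orders of $D$, and hence is the
same diagram on the sphere. For small $\varepsilon$, the prolongations do not
increase the width of class~$0$.
\end{proof}

We now build the polygon. Fix an integer $k\ge1$. For $i\in\{0,\dots,k-1\}$ put
$\sigma(v)=\lfloor(\lambda(v)+i)/k\rfloor$, and call an edge \emph{cut} if
$\sigma$ differs at its endpoints. By~\eqref{eq:level}, the difference is then
one, and each edge is cut for at most one $i$. Choose $i$ so that the number $Y$
of cut edges is at most $2n/k$.

Rescale $f$ to take values in $(0,1)$. Both $f+2\sigma$ and $f-2\sigma$ are lifts.
An uncut edge ascends in either of them exactly when it ascends in $f$, while a
cut edge changes its sense in exactly one of them. Changing the sense of one edge
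changes the number of peaks by at most one. So, after replacing $\sigma$ by
$-\sigma$ if necessary, the lift $g=f+2\sigma$ has at most $p+Y/2$ peaks.

For an integer $a$, \emph{slab $a$} is the region $2a\le x\le2a+1$. Place the
passes at height $x=g$ above the drawing of Lemma~\ref{le:drawing}, so that the
passes at $v$ lie in slab $\sigma(v)$. Lift every uncut edge within its slab, with
$x$ strictly monotone and with no additional vertices. For a cut edge $uv$ with
$\lambda(u)<\lambda(v)$, subdivide the segment incident to $v$. Lift the part from
$u$ to the subdivision point within slab $\sigma(u)$, and the rest within slab
$\sigma(v)$. Let the two parts end on the facing boundary planes of these slabs,
and join them by a \emph{connector} parallel to the $x$-axis, again keeping $x$
strictly monotone along the edge. The resulting polygon represents $K$, and $x$
has at most $p+Y/2$ local maxima on it.

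Each segment of the drawing gives rise to at most one segment in slab $a$. A
segment of nonzero class in this slab belongs to an edge with an endpoint $v$ such
that $\sigma(v)=a$. By~\eqref{eq:level}, such edges have at most $k+1$ different
levels. By P.\ref{p:class} and P.\ref{p:width}, the segments in one slab therefore
have width at most $h+2h(k+1)$.

Finally, apply the shear $(x,y,z)\mapsto(x,\,y+s(x),\,z)$, where $s$ is
continuous, equals $Ma$ on slab $a$, and is affine between consecutive slabs. This
map preserves $x$ and the knot type, and it takes every segment of our polygon to
a segment. For large $M$, the parts in different slabs have disjoint $y$-ranges.
Counting all connectors as well, the new polygon has width at most $(2k+3)h+Y$.

\begin{theorem}\label{th:lifted}
If a diagram of $K$ with $n\ge1$ crossings has a lift with $p$ peaks, then
\[
\sbr(K)\le p+2\sqrt{6n\,h(n)}+5h(n)+1 .
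\]
\end{theorem}

\begin{proof}
Theorem~\ref{th:polygon}, applied to the polygon just constructed, gives
\[
\sbr(K)\le p+\tfrac32Y+(2k+3)h+1\le p+\frac{3n}{k}+2kh+3h+1 .
\]
For $k=\lceil\sqrt{3n/(2h)}\,\rceil$ we have $3n/k\le\sqrt{6nh}$ and
$2kh\le\sqrt{6nh}+2h$.
\end{proof}

\section{Tangles}\label{sec:tangles}

It remains to find lifts with few peaks. A \emph{tangle} $T$ is a diagram of two
strands in a disk, without closed components, whose underlying graph is connected
and loopless and has $|T|\ge1$ crossings. The four edges reaching the boundary are
its \emph{ends}. A \emph{side} is a pair of cyclically consecutive ends, and it is
\emph{closed} if these ends belong to the same strand. A side is closed if and
only if the opposite side is, and two sides sharing an end are never both closed.
Two tangles are \emph{equivalent} if they have the same number of crossings and
represent the same pair of arcs in the ball, up to isotopy fixing the boundary.

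An \emph{orientation} of $T$ directs each edge, including the ends, with no regard
to the direction of the strands. Its \emph{pattern} is the set of ends directed
into the disk. A pass is a \emph{turn} if its two edges both enter or both leave
the crossing. Let $t_T(P)$ be the least number of turns in an acyclic orientation
with pattern $P$ of a tangle equivalent to $T$. We aim at two turns for every
three crossings, and so define the \emph{excess}
\[
\xi_T(P)=3\,t_T(P)-2|T| .
\]
We omit braces and write $\xi_T(i)$ for a single end and $\xi_T(i,j)$ for a side.
Three facts will be used repeatedly.
\begin{itemize}
\item Complementary patterns have the same excess, as one sees by reversing all
edges. In particular, there are only two \emph{kinds} of sides to consider.
\item Adding one end to $P$, or removing one, changes the excess by at most $3$.
Indeed, reversing an end preserves acyclicity and affects only one pass.
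\item We have $\xi_T(P)\equiv3|P|-2|T|\pmod 6$, because a strand has an even
number of turns if and only if exactly one of its ends is in $P$.
\end{itemize}

We call $T$ \emph{good} if it satisfies the following invariants.
\begin{enumerate}[{I.}1]
\item\label{i:bound} Every single end and every side has excess at most $2$.
\item\label{i:side} A side with excess $2$ is closed.
\item\label{i:ends} If $|T|\ge2$, then a side $\{i,j\}$ with
$\xi_T(i)=\xi_T(j)=1$ is closed.
\end{enumerate}
A single crossing is good, since its ends have excess $1$ and its sides have
excess $-2$. In any good tangle, each excess is at most the corresponding entry of
the following table and is congruent to it modulo~$6$:
\begin{equation}\label{eq:table}
\begin{array}{l|rrr}
|T|\bmod 3&0&1&2\\\hline
\text{single end}&-3&1&-1\\
\text{side}&0&-2&2
\end{array}
\end{equation}
In the last column, I.\ref{i:side} shows that one of the two kinds of sides has
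excess at most $-4$.

Suppose that disjoint disks inside $T$ contain tangles $T_1,\dots,T_m$, which
together hold all crossings of $T$. Contracting the disks gives the
\emph{skeleton}, a plane graph with four ends, which we assume to be loopless. An
acyclic orientation of the skeleton induces a pattern $P$ on $T$ and a pattern
$P_i$ on each $T_i$. Inserting optimal oriented tangles into the disks creates no
directed cycle, and hence
\begin{equation}\label{eq:glue}
\xi_T(P)\le\sum_{i=1}^m\xi_{T_i}(P_i).
\end{equation}
We show that two types of composition preserve goodness. In the first, a tangle
$L$ is placed to the left of a tangle $R$, and the two right ends of $L$ are
joined to the two left ends of $R$. The result is the \emph{sum} $L+R$.

\begin{lemma}\label{le:sum}
If $L$ and $R$ are good and $T=L+R$ has no closed component, then $T$ is good.
\end{lemma}

\begin{proof}
Let $a,a'$ be the left ends of $T$, let $d,d'$ be its right ends, and let $s,s'$
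be the edges between $L$ and $R$. In each pair, the primed edge is the lower one.
Write $\xi=\xi_T$, $\eta_L=\xi_L(a,a')$ and $\eta_R=\xi_R(d,d')$. Say that $L$ or
$R$ is \emph{blocking} if $\{s,s'\}$ is closed in it. They are not both blocking,
as $T$ has no closed component. If one of them is blocking, then $\{a,a'\}$ is
closed in $T$. By I.\ref{i:side}, $\eta_L=2$ implies that $L$ is blocking, and
likewise for $R$.

Directing $s$ and $s'$ from $L$ to $R$ in~\eqref{eq:glue}, we obtain
\begin{align}
\xi(a,a')&\le\eta_L+\eta_R,\label{eq:s1}\\
\xi(a)&\le\xi_L(a)+\eta_R,\label{eq:s2}\\
\xi(a,d)=\xi(a',d')&\le\min\{\xi_L(a)+\xi_R(d'),\ \xi_L(a')+\xi_R(d)\}.\label{eq:s3}
\end{align}
The analogues of~\eqref{eq:s2} hold for $a'$, $d$ and $d'$. If $|L|=1$, we can
also perform a flype, that is, rotate $R$ by a half turn about the horizontal
axis. This shows that $T$ is equivalent to $R'+X$, where $X$ is one crossing and
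$R'$ has the excesses of $R$ with upper and lower ends exchanged.
Applying~\eqref{eq:s2} and~\eqref{eq:s3} to $R'+X$ gives
\begin{equation}\label{eq:flype}
\xi(a)\le-1,\qquad \xi(a')\le-1,\qquad \xi(a,d)\le\xi_R(s')+1
\qquad\text{if }|L|=1 .
\end{equation}

\emph{The side $\{a,a'\}$.} The numbers $\eta_L$ and $\eta_R$ are even, at most
$2$, and not both equal to $2$. By~\eqref{eq:s1}, $\xi(a,a')\le2$. In case of
equality one summand is blocking, so the side is closed.

\emph{The side $\{a,d\}$.} By~\eqref{eq:s3}, $\xi(a,d)\le2$. In case of equality,
$\xi_L(a)$, $\xi_L(a')$, $\xi_R(d)$ and $\xi_R(d')$ all equal $1$. By
I.\ref{i:ends}, each summand is then a single crossing or is blocking. If both are
single crossings, the strand from $a$ runs through $s'$ to $d$, and the side is
closed. Otherwise we may assume by symmetry that $|L|=1$ and that $R$ is blocking,
so $|R|\ge2$. Then $\{s',d'\}$ is not closed in $R$, and I.\ref{i:ends} gives
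$\xi_R(s')\le-5$. This contradicts~\eqref{eq:flype}. We have now proved
I.\ref{i:side}, and I.\ref{i:bound} for sides.

\emph{Single ends.} By symmetry it suffices to treat $a$. Suppose that $\xi(a)>2$.
By~\eqref{eq:s2}, $\xi_L(a)=1$ and $\eta_R=2$. Thus $R$ is blocking and $L$ is
not. Also $|L|\ge2$ by~\eqref{eq:flype}, so I.\ref{i:ends} gives
$\xi_L(a')\le-5$. Now~\eqref{eq:s3} yields $\xi(a,d)\le-4$, whence $\xi(a)\le-1$.
This contradiction proves I.\ref{i:bound}.

\emph{Invariant I.\ref{i:ends}.} Suppose that both ends of some side have excess
$1$. Then $|T|\equiv1\pmod3$, and up to symmetry there are two cases.

If $|L|\equiv|R|\equiv2$, we may assume that $L$ is not blocking, so
$\eta_L\le-4$. Then $\xi(d),\xi(d')\le-5$, and the side in question is $\{a,a'\}$.
From $1=\xi(a)\le-1+\eta_R$ we see that $R$ is blocking, so this side is closed.

If $|L|\equiv1$ and $|R|\equiv0$, then $\xi(d),\xi(d')\le-2-3$, and the side is
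again $\{a,a'\}$. Since $\eta_R\le0$, we have $\xi_L(a)=\xi_L(a')=1$. Moreover,
$|L|\ge2$ by~\eqref{eq:flype}. By I.\ref{i:ends} for $L$, the side is closed.
\end{proof}

For the second type of composition, call a skeleton with $m\ge3$ vertices
\emph{rigid} if $\delta(Z)\ge6$ for every vertex set $Z$ with $2\le|Z|\le m-1$.
Here $\delta(Z)$ includes the ends incident to $Z$.

Let $H$ be a rigid skeleton with its ends removed. It has $2m-2$ edges. It is
simple, since two vertices joined by parallel edges would have $\delta\le4$. If a
vertex carries $j$ ends, then the other vertices form a set with $\delta=8-2j$, so
$j\le1$. Thus $H$ has minimum degree at least three. It is also $2$-connected: a
cut vertex would separate two sets, each with at least two vertices, whose values
of $\delta$ sum to at most $8$. Consequently, every face of $H$ is bounded by a
cycle of length at least three.

Number the ends $1,2,3,4$ counterclockwise, starting anywhere. They are attached
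to distinct vertices $v_1,v_2,v_3,v_4$ of the outer cycle. We assign integer
\emph{angles}, to be thought of as multiples of $60^\circ$, to the corners of the
inner faces. At each of $v_1$ and $v_2$, the corner next to the counterclockwise
outer path from $v_1$ to $v_2$ receives angle $0$. All other such corners at outer
vertices receive angle~$1$.

\begin{lemma}\label{le:angles}
The corners at inner vertices of $H$ can be given positive integer angles so that
the angles sum to $6$ around each inner vertex, and to $3d-6$ in each inner face
of length $d$.
\end{lemma}

\begin{proof}
Start with angle $1$ at all these corners. Each inner vertex must distribute two
more units among its faces. An inner face $F$ of length $d_F$ with $z_F$ zero
angles has the nonnegative demand $2d_F-6+z_F$. If the outer cycle has length
$\ell_0$, then the $m-1$ inner faces have total demand
\[
2(4m-4-\ell_0)-6(m-1)+2=2(m-\ell_0),
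\]
which equals the total supply. By Hall's theorem, it suffices to show that every
nonempty set $\mathcal F$ of inner faces has demand at least $2i$, where $i$ is
the number of inner vertices whose four faces all belong to $\mathcal F$. Both
quantities are additive over the components of $\mathcal F$ in the dual graph, so
we may assume that $\mathcal F$ is connected there.

Let $H'$ be the union of the boundaries of the faces in $\mathcal F$. Let it have
$n'$ vertices and $e'$ edges, of which $\ell$ lie on only one face of
$\mathcal F$. Each vertex of $H'$ not counted by $i$ is incident to at least two
of these $\ell$ edges, so $n'\le i+\ell$. The dual subgraph induced by
$\mathcal F$ is connected, has $e'-\ell$ edges, and has at least $i+1$ faces.
Euler's formula gives $|\mathcal F|\le e'-\ell+1-i$. Hence
\[
\sum_{F\in\mathcal F}(d_F-3)=2e'-\ell-3|\mathcal F|
\ \ge\ 3i+2\ell-e'-3\ \ge\ i+(2n'-e'-3).
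\]
If $H'\ne H$, then $e'\le2n'-3$. This follows from rigidity when $n'<m$, and from
$e'<2m-2$ when $n'=m$. In this case the demand is at least $2i$. If $H'=H$, the
sum is at least $i-1$. Moreover, $\mathcal F$ then contains every inner face
incident to an outer edge, and so includes both zero angles. The demand is again
at least $2(i-1)+2=2i$.
\end{proof}

\begin{lemma}\label{le:rigid}
A tangle $T$ composed of good tangles along a rigid skeleton is good.
\end{lemma}

\begin{proof}
Fix the angles of Lemma~\ref{le:angles}. For a vertex $v$ of a cycle of $H$, let
$\beta_v\in[0,6]$ be the total angle at $v$ inside the cycle. Suppose that the
cycle has length $\ell$, and that its closed interior contains $e'$ edges, $r$
faces and $i$ vertices off the cycle. Then
$\sum_v\beta_v=3(2e'-\ell)-6r-6i=3\ell-6$ by Euler's formula, that is,
\begin{equation}\label{eq:turning}
\sum_v(3-\beta_v)=6 .
\end{equation}

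We give every half-edge of $H$ a \emph{direction} in $\mathbb Z/6$, subject to two
rules. The two halves of an edge differ by $3$, and moving counterclockwise around
a vertex across a corner of an inner face adds the angle of that corner. The
second rule is consistent around each vertex. Starting from one half-edge, we can
therefore propagate directions along a spanning tree. When a cycle is traversed
counterclockwise, the rules change the forward direction by $3-\beta_v$ at $v$. So
by~\eqref{eq:turning}, the first rule also holds on the edges outside the tree.

Normalize the outer edge leaving $v_1$ counterclockwise to have direction $0$. The
outer cycle has $\beta_v=1$ at $v_1,v_2$, has $\beta_v=2$ at $v_3,v_4$, and has
$\beta_v=3$ elsewhere. This determines the directions at $v_1,\dots,v_4$, which we
list counterclockwise. We extend them to the ends as shown.
\[
\begin{array}{l|cccc}
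&v_1&v_2&v_3&v_4\\\hline
\text{half-edges of }H&0,0,1&2,3,3&3,4,5&4,5,0\\
\text{end}&3&0&1&2
\end{array}
\]

For $j=0,1,2$, let $O_j$ be the orientation of the skeleton in which a half-edge
leaves its vertex exactly when its direction is in $\{j,j+1,j+2\}$. The patterns
of $O_0,O_1,O_2$ are $\{1\}$, $\{2\}$ and $\{2,3\}$.

Each $O_j$ is acyclic. Indeed, traverse a directed cycle counterclockwise, with or
against its orientation. The forward directions lie in three consecutive residue
classes, which we represent by three consecutive integers. The change at $v$ then
lies in $[-2,2]$ and is congruent modulo $6$ to $3-\beta_v\in[-3,3]$. So it equals
$3-\beta_v$. The changes sum to zero, contrary to~\eqref{eq:turning}.

At each vertex, the three orientations split the four half-edges according to the
three partitions of $\mathbb Z/6$ into two intervals of size three. This set of
partitions is invariant under rotations and reflections of $\mathbb Z/6$. Up to
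these symmetries, only four configurations occur, and they are listed below. The
last column bounds the sum of the three excesses of the good tangle at the vertex.
It is read off from~\eqref{eq:table} and the sentence following it.
\[
\begin{array}{l|l|l|r}
\text{angles}&\text{directions}&\text{patterns, up to complement}&\text{bound}\\\hline
1,1,1,3&0,1,2,3&\text{two single ends and a side}&0\\
0,1,2,3&0,0,1,3&\text{two single ends and a side}&0\\
1,2,1,2&0,1,3,4&\text{three sides, both kinds occurring}&0\\
1,1,2,2&0,1,2,4&\text{a single end and a side of each kind}&-3
\end{array}
\]
The second row describes $v_1$ and $v_2$, while $v_3$ and $v_4$ belong to the last
row. Summing~\eqref{eq:glue} over the three orientations gives
\begin{equation}\label{eq:triple}
\xi_T(1)+\xi_T(2)+\xi_T(2,3)\le-6 .
\end{equation}
Each of $\xi_T(1)$ and $\xi_T(2)$ differs by at most $3$ from
$\xi_T(2,3)=\xi_T(4,1)$. The left-hand side of~\eqref{eq:triple} is thus at least
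$3\xi_T(2,3)-6$, and also at least $3\xi_T(1)-9$. Hence $\xi_T(2,3)\le0$ and
$\xi_T(1)\le1$. Furthermore, $\xi_T(1)=\xi_T(2)=1$ is impossible, since it would
make the left-hand side nonnegative. As the numbering could start at any end, all
three invariants follow.
\end{proof}

\section{General Knots}\label{sec:general}

We first consider a diagram $D$ with $c\ge3$ crossings that is \emph{prime}, in
the sense that $\delta(X)\ge4$ for every nonempty proper set $X$ of crossings.
Call $X$ a \emph{block} if $\delta(X)=4$. The diagram has no loops, so every
single crossing is a block.

A block and its complement both induce connected subgraphs, since each of their
components has $\delta\ge4$. Take a thin neighborhood of the subgraph induced by a
block $X$, and fill in all complementary regions except the one containing the
other crossings. This is a disk whose boundary meets $D$ in four points. Since $D$
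is a knot diagram, the disk contains no closed component, and so it defines a
tangle $T(X)$. If $X$ is partitioned into blocks, their disks can be taken to be
disjoint and to lie inside the disk of~$X$.

\begin{lemma}\label{le:blocks}
For every block $X$, the tangle $T(X)$ is good.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being known. If $|X|\ge2$, partition
$X$ into $m\ge2$ blocks with $m$ as small as possible. Such partitions exist, for
instance the one into single crossings. The parts define good tangles.

If $m=2$, the parts are joined by $(4+4-4)/2=2$ edges. The four ends reach the
boundary, so they lie outside the bigon that these edges form in the skeleton.
Thus $T(X)$ is a sum, and Lemma~\ref{le:sum} applies. If $m\ge3$, then by
minimality no union of at least $2$ and at most $m-1$ parts is a block. Each such
union has $\delta\ge6$, because $\delta$ is even. So the skeleton is rigid, and
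Lemma~\ref{le:rigid} applies.
\end{proof}

\begin{theorem}\label{th:peaks}
Every nontrivial knot $K$ with crossing number $c$ has a minimal diagram that
admits a lift with at most $c/3+1$ peaks.
\end{theorem}

\begin{proof}
We use induction on $c\ge3$. Let $D$ be a minimal diagram of $K$.

Suppose that $D$ is prime. Fix a crossing $v$. The other crossings form a block,
whose tangle $T$ is good and has $c-1\ge2$ crossings. Not all sides of $T$ are
closed, so by I.\ref{i:ends} and~\eqref{eq:table} some end $i$ has
$\xi_T(i)\le-1$. Replace $T$ by an equivalent tangle with an acyclic orientation
that has pattern $\{i\}$ and at most $(2c-3)/3$ turns. The diagram remains a
minimal diagram of $K$. Now reverse the end $i$, so that all four ends point to
$v$. This adds at most one turn in the tangle, and there are two turns at $v$. We
obtain an acyclic orientation of the whole diagram with at most $2c/3+2$ turns.

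Number the crossings in a topological order. Give the underpass at the $j$-th
crossing the value $2j$, and the overpass the value $2j+1$. This is a lift whose
peaks and valleys are exactly the turns, so it has at most $c/3+1$ peaks.

Suppose that $D$ is not prime. Then some set of crossings has $\delta=2$, and a
simple closed curve crossing only these two edges exhibits $K$ as $K_1\#K_2$. The
summands have diagrams with $c_1,c_2\ge1$ crossings, where $c_1+c_2=c$. Neither is
trivial, since $D$ is minimal. By induction, $K_i$ has a diagram $D_i$ with at
most $c_i$ crossings and a lift $f_i$ with $p_i\le c_i/3+1$ peaks. Add a constant
to $f_2$ so that all its values exceed those of $f_1$.

Choose an edge of $D_1$ leading from a peak $P$ to the next pass $P'$, and an edge
of $D_2$ leading from a pass $Q'$ to a valley $Q$. Form the oriented connected sum
of the diagrams at these edges. It is a diagram of $K$ with at most $c$ crossings,
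hence a minimal one, and $f_1\cup f_2$ is a lift of it. The new edge from $P$ to
$Q$ ascends, and the new edge from $Q'$ to $P'$ descends. So $P$ is no longer a
peak, and no new peak appears. There remain $p_1+p_2-1\le c/3+1$ peaks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound follows by applying Theorem~\ref{th:lifted} to the lift of
Theorem~\ref{th:peaks}.

Let $E(c)=2\sqrt{6c\,h(c)}+5h(c)+2$. The ratio $E(c)/c$ is decreasing, because
$h(c)/c$ is. Since $h(30\,000)<32$, we have $E(30\,000)<4800+160+2<5000$. Hence
$E(c)<c/6$ and $\sbr(K)<c/2$ for all $c\ge30\,000$.

For the lower bound, write $c=3n+r$ with $r\in\{0,1,2\}$. Let $K$ be the connected
sum of $n-1$ trefoils and the two-bridge knot $3_1$, $4_1$ or $5_1$ that has $3+r$
crossings. It has a reduced alternating diagram with $c$ crossings, and such
diagrams are minimal~\cite{Murasugi87}. The quantity $b-1$ is additive under
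connected sum~\cite{Schubert}, so $b(K)=n+1$. Kuiper's inequality
$\sbr(K)>b(K)$ gives $\sbr(K)\ge n+2$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

The largest superbridge index among knots with crossing number $c$ is
$c/3+O(\sqrt{c\log c})$. The coefficient $1/3$ cannot be lowered for prime knots
either: as noted in~\cite{CRSS}, the pretzel knot $P(2,3,\dots,3)$ with $m\ge2$
entries equal to $3$ has crossing number $3m+2$ and bridge index $m+1$.
Theorem~\ref{th:lifted} also applies to diagrams that are not minimal. If $K$ has
a plat diagram with $b$ bridges and $n\ge2$ crossings, then the height in the
plat, perturbed at the crossings, is a lift with at most $b$ peaks. Hence
$\sbr(K)\le b+O(\sqrt{n\log n})$, which improves on the bound $3b-1$
of~\cite{Adams} when $n\log n=o(b^2)$.

Three questions remain. (i)~Does~\eqref{eq:conj} hold throughout the range
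$7\le c<30\,000$? (ii)~Is $\sbr(K)-c(K)/3$ bounded above by an absolute constant?
(iii)~Can the factor $\sqrt{\log n}$ be removed from the error term in
Theorem~\ref{th:lifted}?

\end{document}
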